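\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[right=2.54cm,left=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\fock}{\mathcal{F}}
\newcommand{\evecs}{\mathcal{E}}
\newcommand{\evec}[1]{\varepsilon(#1)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hilb}{\mathsf{H}}
\newcommand{\ini}{\mathfrak{h}}
\newcommand{\expn}{\mathbb{E}}
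\newcommand{\bP}{\mathbb{P}}
\newcommand{\smooth}{\mathbb{D}^\infty}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\std}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\dyad}[2]{|#1\rangle\langle#2|}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE On localisation and self-adjointness\\[0.5ex]
for Fock-space processes}

\vspace*{2ex}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
We show that a symmetric Hudson--Parthasarathy integral with uniformly
bounded integrands need not be essentially self-adjoint. The gauge
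integral of Brownian motion stopped on leaving an interval is a
counterexample. In fact, up to unitary equivalence and infinite
multiplicity, every closed symmetric operator in a separable Hilbert
space is the closure of such an integral. This gives a non-commutative
embedding theorem of Skorokhod type, and martingales which have no
self-adjoint extension, so that localisation by quantum stopping times
yields no observable in the limit. We also determine exactly how fast
the integrands may change the number of particles before
self-adjointness can be lost.
\end{abstract}

\section{Introduction}

Stopping times entered non-commutative probability with Hudson's
strong Markov property \cite{Hud79}. Their theory in Boson Fock space
was founded by Parthasarathy and Sinha \cite{PaS87} and Meyer
\cite{Mey87}, and methods for stopping processes have been given by
Attal and Sinha \cite{AtS98}, Coquio \cite{Coq06} and Belton
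\cite{Blt19}. The last of these papers, which is our starting point,
treats processes of bounded operators. In classical probability,
however, a principal use of stopping is localisation: an unbounded
process is made bounded by stopping, and is then recovered in the
limit. In Fock space one must first ask whether there is a random
variable to be recovered.

The simplest unbounded processes in the calculus of Hudson and
Parthasarathy \cite{HuP84} are the symmetric quantum semimartingales
\begin{equation}\label{eqn:qsm}
X_t = \int_0^t \bigl( N_s \std\Lambda_s + G_s^* \std A_s +
G_s \std A^\dagger_s + R_s \std s \bigr),
\end{equation}
where the integrands are identity adapted and uniformly bounded, and
$N_s$ and $R_s$ are self-adjoint. Each $X_t$ is a symmetric operator
on the span of the exponential vectors. It determines an observable,
with a distribution and a functional calculus, when it is essentially
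self-adjoint. This is the case for Brownian motion $W = A + A^\dagger$
and for the Poisson process, and also for the symmetric elements of
Attal's algebra of regular semimartingales \cite{Att94}, since these
are bounded. In order to extend his functional It\^o formula
\cite{Vin97} to unbounded processes, Vincent-Smith \cite{Vin00} proved
essential self-adjointness under an analytic-vector condition, which
holds if the integrands change the number of particles by a bounded
amount; see also \cite{Blt98}. Further classes of self-adjoint
processes were obtained by Belton \cite{Blt06}, by means of
vacuum-adapted gauge integrals. These results leave open whether
(\ref{eqn:qsm}) is always essentially self-adjoint, and we know of no
earlier counterexample.

Here we show that it is not. We describe all the operators which
occur, and we find the exact reach of criteria based on the change in
particle number.

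Section~\ref{sec:local} explains the connexion with stopping. If $X_t$
is stopped, in the vacuum-adapted manner of \cite{Blt19}, when the
$n$th particle arrives, then the result is a bounded self-adjoint
operator. These operators converge in the strong resolvent sense if
$X_t$ is essentially self-adjoint, and they cannot do so if $X_t$ has
no self-adjoint extension (Proposition~\ref{prp:local}).

Self-adjointness fails already for one of the first integrals one
would write down. If $T$ is the time at which $W$ leaves $(-1,1)$ then
\begin{equation}\label{eqn:example}
\int_0^t W_{s \wedge T} \std\Lambda_s
\end{equation}
is not essentially self-adjoint for any $t \in (0,1]$
(Theorem~\ref{thm:brownian}). The integrand here is a bounded,
continuous, classical martingale. The proof, in
Section~\ref{sec:brownian}, exhibits an explicit Wiener functional on
which the adjoint is not symmetric. It is guided by the familiar link
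between incomplete classical motion and the failure of essential
self-adjointness \cite[Appendix to Section~X.1]{ReS75}, although the
motion here has infinitely many degrees of freedom.

Sections~\ref{sec:hidden} and~\ref{sec:embed} show that boundedness of
the integrands imposes no spectral restriction whatever. Let $H$ be
any closed symmetric operator in a separable Hilbert space, and let
$e$ be a unit vector in its domain with $\ip{e}{He} = 0$. Then there
are uniformly bounded, self-adjoint integrands $N$ and $G$ such that
\[
H \otimes I \quad \text{is unitarily equivalent to the closure of}
\quad \int_0^1 N_s \std\Lambda_s + \int_0^1 G_s \std W_s,
\]
with the state given by $e$ corresponding to the vacuum state.
Countably many operators may be represented at once
(Theorem~\ref{thm:embed}). Moreover, there is a martingale
$\int G \std W$, with $G$ self-adjoint and uniformly bounded, which has
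no self-adjoint extension at any positive time
(Corollary~\ref{cor:indices}). The proof builds an initial space which
is hidden in the germ of Fock space at time~$0$. The idea that
information may enter an adapted system from time $0+$ comes from
Tsirelson's equation \cite{Tsi75}.

Section~\ref{sec:band} contains the positive theory. Suppose the
integrands take $n$ particles to at most $n + b(n)$ particles, where
$b$ is increasing. This guarantees essential self-adjointness if and
only if
\[
\sum_{n=1}^\infty \frac{1}{n \, b(n)} = \infty,
\qquad \text{or, for integrals with no gauge term,} \qquad
\sum_{n=1}^\infty \frac{1}{\sqrt{n} \, b(n)} = \infty
\]
(Theorem~\ref{thm:band}). Sufficiency, which extends the case of
constant $b$ in \cite{Vin00}, follows by Carleman's argument for
Jacobi matrices \cite[Chapter~VII]{Ber68}; the substance of the
theorem is that adaptedness permits no improvement.

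The standard formulae on which we rely are stated in
Appendix~\ref{sec:app}.

\subsection{Notation and conventions}

Inner products are conjugate linear on the left. Symmetric operators
are densely defined, and the closure of $H$ is $\ol{H}$. If $H$ is
symmetric then $H \otimes I$ always means the closure of the algebraic
tensor product. An operator on one tensor factor is identified with
its ampliation when no confusion can arise. We write
$\N = \{1,2,\ldots\}$ and $\Z_+ = \{0,1,\ldots\}$. The notation
$a \lesssim b$ means that $a \le Cb$ for a constant $C$, which in
Section~\ref{sec:brownian} may depend on the integrand and on the
exponent~$p$, and $a \asymp b$ means that $a \lesssim b \lesssim a$.
The noise has multiplicity one, and processes are indexed by $[0,1]$.

\section{Localising quantum semimartingales}\label{sec:local}

\begin{notation}
For an interval $J \subseteq \R_+$, let $\fock_J$ be Boson Fock space
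over $L^2(J)$. We put $\fock := \fock_{\R_+}$,
$\fock_{t)} := \fock_{[0,t)}$ and $\fock_{[t} := \fock_{[t,\infty)}$,
so that $\fock = \fock_{t)} \otimes \fock_{[t}$. The span of the
exponential vectors $\evec{f}$, where $f \in L^2(\R_+)$, is $\evecs$,
and $\Omega := \evec{0}$ denotes the vacuum in any of these spaces.

Let $P_n$ be the orthogonal projection onto the vectors with at most
$n$ particles, with $P_{-1} := 0$. The elements of
$\bigcup_n P_n \fock$ are \emph{finite-particle vectors}. Let $\cB$ be
the Banach space of those $x \in \fock$ for which
\[
\| x \|_{\cB} := \sum_{n=0}^\infty (n+1) \| (P_n - P_{n-1}) x \|
< \infty.
\]
The map $f \mapsto \evec{f}$ is analytic from $L^2(\R_+)$ to $\cB$,
and its derivatives at $0$ give the tensor powers $f^{\otimes n}$.
Hence the exponential vectors of the functions in any dense subspace
of $L^2(\R_+)$ are total in $\cB$.

Regarding $\fock$ as the $L^2$ space over finite subsets $\sigma$ of
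$\R_+$, the gradient is given by
$(\nabla_s x)(\sigma) := x(\sigma \cup \{s\})$. Its domain is that of
the square root of the number operator, so contains $\cB$, and
$\nabla_s \evec{f} = f(s) \evec{f}$.
\end{notation}

\begin{definition}
A \emph{bounded integrand} is a strongly measurable family
$F = (F_s)_{s \in [0,1]}$ such that
$F_s \in B(\fock_{s)}) \otimes I_{[s}$ for all $s$ and
$\| F \|_\infty := \sup_s \| F_s \| < \infty$.

A \emph{symmetric quantum semimartingale} is a process of the form
(\ref{eqn:qsm}), where $N$, $G$ and $R$ are bounded integrands and $N$
and $R$ are self-adjoint. Thus \cite{HuP84,Par92} $X_t$ is the
operator with domain $\evecs$ such that
\begin{equation}\label{eqn:form}
\ip{y}{X_t x} = \int_0^t \bigl( \ip{\nabla_s y}{N_s \nabla_s x} +
\ip{y}{G_s^* \nabla_s x} + \ip{\nabla_s y}{G_s x} +
\ip{y}{R_s x} \bigr) \std s
\end{equation}
for all $x$, $y \in \evecs$. The process is \emph{essentially
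self-adjoint} if every $X_t$ is.
\end{definition}

The next lemma shows that the choice of initial domain is immaterial.
Related bounds for the entries of chaos matrices appear in
\cite{Vin00}.

\begin{lemma}\label{lem:number}
Let $X$ be a symmetric quantum semimartingale and let $t \in (0,1]$.
\begin{itemize}
\item[\textup{(i)}] The closure $\ol{X_t}$ is defined on $\cB$ and
bounded from $\cB$ to $\fock$. It satisfies \textup{(\ref{eqn:form})}
for all $x \in \cB$ and $y \in \Dom\nabla$, and every dense subspace
of $\cB$ is a core for it.
\item[\textup{(ii)}] There is a constant $C$ such that
$\| \ol{X_t} P_n \| \le C (n+1)^\alpha$ for all $n \in \Z_+$, where
$\alpha = 1$ in general and $\alpha = 1/2$ if $N = 0$.
\item[\textup{(iii)}] There is a closed symmetric operator $X_{t)}$ in
$\fock_{t)}$, with domain containing the finite-particle vectors, such
that $\ol{X_t} = X_{t)} \otimes I_{[t}$.
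\end{itemize}
\end{lemma}
\begin{proof}
Let $q(y,x)$ denote the right-hand side of (\ref{eqn:form}), which
makes sense for all $x$, $y \in \Dom\nabla$. Let $\Pi_{s,n}$ project
onto the vectors with at most $n$ particles in $[s,\infty)$. Then
\[
\int_0^\infty \| \Pi_{s,n} \nabla_s y \|^2 \std s =
\int \#\bigl\{ s \in \sigma : |\sigma \cap (s,\infty)| \le n \bigr\}
\, |y(\sigma)|^2 \std\sigma \le (n+1) \| y \|^2.
\]
Suppose $x \in P_n \fock$. The projection $\Pi_{s,n}$ fixes $x$ and
$\nabla_s x$, and it commutes with $N_s$ and $G_s$, so $\nabla_s y$
may be replaced by $\Pi_{s,n} \nabla_s y$ in $q(y,x)$. Since
$\int \| \nabla_s x \|^2 \std s \le n \| x \|^2$, it follows that
\[
|q(y,x)| \le \bigl( (n+1) \| N \|_\infty +
2 (n+1)^{1/2} \| G \|_\infty + \| R \|_\infty \bigr) \| x \| \, \| y \|.
\]
Summing over components shows that
$|q(y,x)| \lesssim \| x \|_{\cB} \| y \|$ for all $x \in \cB$. Thus
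$q$ defines a bounded operator from $\cB$ to $\fock$ which extends
$X_t$. As $\evecs$ is dense in $\cB$, this proves (i) and (ii). The
factorisation in (iii) expresses the adaptedness of $X_t$, and the
claim about the domain follows from (i).
\end{proof}

\begin{definition}
A \emph{quantum stopping time} is a spectral measure $S$ on
$[0,\infty]$ such that
$S\bigl([0,t]\bigr) \in B(\fock_{t)}) \otimes I_{[t}$ for all $t$. Its
\emph{time projection} is $E_S = \int S(\mathrm{d}s) E_{s+}$, a strong
limit of Riemann sums in which $E_s$ projects onto
$\fock_{s)} \otimes \Omega$. The range of $E_S$ is the
\emph{pre-$S$ space}, and vacuum-adapted stopping at $S$ sends an
operator $Y$, or the martingale which it closes, to $E_S Y E_S$
\cite{Blt19}.

For $n \in \N$, let $S_n$ be the arrival time of the $n$th particle,
so that $S_n\bigl([0,t]\bigr)$ projects onto the vectors with at least
$n$ particles in $[0,t)$ whenever $t < \infty$. These stopping times
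increase to $\infty$, and $E_{S_n} = P_n$; see
\cite[Section~3]{Blt19}, where the index is shifted by one.
\end{definition}

\begin{proposition}\label{prp:local}
Let $X$ be a symmetric quantum semimartingale and let $t \in (0,1]$.
\begin{itemize}
\item[\textup{(i)}] The stopped operators $E_{S_n} \ol{X_t} E_{S_n}$
are bounded and self-adjoint, and they converge pointwise to $X_t$ on
$\evecs$. If $X_t$ is essentially self-adjoint then they converge to
$\ol{X_t}$ in the strong resolvent sense.
\item[\textup{(ii)}] If self-adjoint operators $Y_n$ converge pointwise
to $X_t$ on $\evecs$, and converge in the strong resolvent sense to a
self-adjoint operator $Y$, then $Y$ extends $X_t$.
\end{itemize}
\end{proposition}
\begin{proof}
Since $P_n x \to x$ in $\cB$ for all $x \in \evecs$, part (i) follows
from Lemma~\ref{lem:number} and \cite[Theorem~VIII.25(a)]{ReS80}. For
(ii), if $x \in \evecs$ then
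$x = (Y_n - \ri)^{-1} (Y_n - \ri) x \to (Y - \ri)^{-1} (X_t - \ri) x$.
\end{proof}

\section{Integrating stopped Brownian motion}\label{sec:brownian}

\begin{notation}
In this section $\fock$ is identified with $L^2(\bP)$, where $\bP$ is
Wiener measure. Then $W_t$ is multiplication by Brownian motion and
$\nabla$ is the Malliavin derivative. We write $W(h)$ for the Wiener
integral of $h$ and $\| \cdot \|_p$ for the norm of $L^p(\bP)$. The
algebra $\smooth$ of smooth Wiener functionals \cite[Chapter~1]{Nua06}
lies in the domain of every power of the number operator, so it embeds
continuously in $\cB$.

Throughout the section, $F$ is a bounded, real, progressively
measurable process such that
\begin{equation}\label{eqn:close}
\sup_{0 < s \le 1} s^{-3} \| F_s - W_s \|_p < \infty
\qquad \text{for all } p \in [1,\infty).
\end{equation}
It acts by multiplication as a self-adjoint bounded integrand, and $L$
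denotes the closure of $\int_0^1 F_s \std\Lambda_s$.
\end{notation}

\begin{example}
Let $a > 0$ and $T := \inf\{ s : |W_s| = a \}$. As
$\bP(T \le s) \le 2 \exp(-a^2/2s)$, condition (\ref{eqn:close}) holds
for $F_s = W_{s \wedge T}$ and for $F_s = 1_{\{s \le T\}} W_s$. It also
holds for $F_s = g(W_s)$, where $g$ is any bounded, real Borel
function such that $g(w) = w + O(w^6)$ as $w \to 0$. In particular,
$g$ may be smooth and compactly supported.
\end{example}

\begin{lemma}\label{lem:chain}
Let $h \in L^2[0,1]$, and let $\Phi \in \smooth$ have real part bounded
above. Then
\begin{align*}
L W(h) & = \int_0^1 F h \std W, \\
L \bigl( W(h)^2 \bigr) & =
2 W(h) \int_0^1 F h \std W - 2 \int_0^1 F h^2 \std s \\
\text{and} \qquad
L e^\Phi & = \Bigl( L \Phi - \int_0^1 F_s (\nabla_s \Phi)^2 \std s
\Bigr) e^\Phi.
\end{align*}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:number}(i),
$\expn[ y \, Lx ] = \expn \int_0^1 F_s \nabla_s y \, \nabla_s x \std s$
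for all $x$, $y \in \smooth$. The first identity is therefore the
duality between the gradient and the It\^o integral. For the others,
note that $e^\Phi \in \smooth$ and use the identities
\[
\nabla y \, \nabla(x^2) = 2 \nabla(yx) \nabla x - 2 y (\nabla x)^2
\quad \text{and} \quad
\nabla y \, \nabla e^\Phi =
\nabla(y e^\Phi) \nabla\Phi - y e^\Phi (\nabla\Phi)^2.
\qedhere
\]
\end{proof}

\begin{definition}
For $\tau \in (0,1]$, define $v_\tau$, $\mu_\tau \in L^2[0,1]$ by
\[
v_\tau(s) := (\tau + s)^{-2} \qquad \text{and} \qquad
\mu_\tau(s) := (\tau + s)^{-1} - (\tau + 1)^{-1},
\]
and let
\[
\ell_\tau := W(v_\tau), \qquad
m_\tau := W(\mu_\tau) = \int_0^1 \frac{W_s}{(\tau + s)^2} \std s
\qquad \text{and} \qquad
K_\tau := \int_0^1 \frac{W_s^2}{(\tau + s)^2} \std s.
\]
For $c \in [1,2]$, let
\begin{equation}\label{eqn:f}
f_{\tau,c} := \tau^{-3} \exp( \ri c \ell_\tau - 3 K_\tau - m_\tau^2 ).
\end{equation}
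The exponent is a smooth function of $(\tau,c)$ with values in
$P_2 \fock$, and its real part is non-positive. Hence
$(\tau,c) \mapsto f_{\tau,c}$ is continuously differentiable with
values in $\smooth$, and so in $\cB$.

A family of random variables $(\beta_\tau)_{\tau \in (0,1]}$ is
\emph{tame} if $\| \beta_\tau \|_p \lesssim \log(2/\tau)$ for each
$p \in [1,\infty)$.
\end{definition}

The next lemma says that $L$ acts on these vectors approximately as
translation in $\tau$, with speed $c/6$. The vector $v_\tau$ leaves
every bounded subset of $L^2[0,1]$ as $\tau \to 0$, so this motion
reaches infinity in finite time.

\begin{lemma}\label{lem:wkb}
For all $\tau \in (0,1]$ and $c \in [1,2]$,
\[
L f_{\tau,c} = \frac{\ri c}{6} \, \partial_\tau f_{\tau,c} +
( c^2 \rho_2 + \ri c \rho_1 - \rho_0 ) f_{\tau,c},
\]
where each $\rho_j$ is independent of $c$ and is a polynomial in
$\ell_\tau$ and $m_\tau$, of degree at most three, with tame
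coefficients.
\end{lemma}
\begin{proof}
We omit the subscript $\tau$, take all unmarked integrals over $[0,1]$
and write $r = r_s := \tau + s$ and
$k = k_s := \int_s^1 W_u r_u^{-2} \std u$. Then $f_{\tau,c} = e^\Phi$,
where $\Phi = \ri c \ell - 3K - m^2 - 3 \log\tau$, and
\begin{align*}
\nabla \Phi & = \ri c r^{-2} - 6k - 2m\mu, \\
\partial_\tau \Phi & = -2 \ri c \int r^{-3} \std W +
6 \int W^2 r^{-3} \std s + 4m \int W r^{-3} \std s - \frac{3}{\tau}.
\end{align*}
By Lemma~\ref{lem:chain}, the stated identity holds with
\begin{align*}
\rho_2 & = \int F r^{-4} \std s - \frac13 \int r^{-3} \std W, \\
\rho_1 & = \int F r^{-2} \std W - \int W^2 r^{-3} \std s +
\frac{1}{2\tau} \\
& \qquad + 12 \int F r^{-2} k \std s + 4m \int F r^{-2} \mu \std s -
\frac{2m}{3} \int W r^{-3} \std s \\
\text{and} \quad
\rho_0 & = 3 LK + 2m \int F \mu \std W + 36 \int F k^2 \std s +
24 m \int F k \mu \std s + (4m^2 - 2) \int F \mu^2 \std s.
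\end{align*}
We have the bounds
\[
\| W_s \|_p + \| F_s \|_p \lesssim r_s^{1/2}, \qquad
\| F_s - W_s \|_p \lesssim r_s^3, \qquad
\| k_s \|_p \lesssim r_s^{-1/2}, \qquad 0 \le \mu(s) \le r_s^{-1},
\]
and $\int r^{-1} \std s \le \log(2/\tau)$. Lemma~\ref{lem:chain} also
gives that $\| L(W_s^2) \|_p \lesssim r_s^{3/2}$. By the inequalities
of H\"older, Minkowski and Burkholder, the families
\[
LK = \int r^{-2} L(W_s^2) \std s, \qquad \int F \mu \std W, \qquad
\int F k^2 \std s \qquad \text{and} \qquad \int F k \mu \std s
\]
are tame. For the same reasons, replacing $F$ by $W$ in any of the
other integrals changes that integral by a tame family. After this
replacement, It\^o's formula and integration by parts give the
following identities, in which $r_1 = \tau + 1 \in [1,2]$.
\begin{align*}
\int W r^{-4} \std s - \frac13 \int r^{-3} \std W
& = -\frac13 W_1 r_1^{-3}, \\
\int W r^{-2} \std W - \int W^2 r^{-3} \std s + \frac{1}{2\tau}
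& = \frac12 \bigl( W_1^2 r_1^{-2} + r_1^{-1} \bigr), \\
\int W r^{-2} k \std s & = \frac12 m^2, \\
\int W r^{-3} \std s & = \frac12 \bigl( \ell - W_1 r_1^{-2} \bigr), \\
\int W r^{-2} \mu \std s
& = \frac12 \bigl( \ell - W_1 r_1^{-2} \bigr) - r_1^{-1} m, \\
\int W \mu^2 \std s
& = m - r_1^{-1} \int W ( 2 r^{-1} - r_1^{-1} ) \std s.
\end{align*}
Each right-hand side is a polynomial in $\ell$ and $m$ with tame
coefficients, and the result follows.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\delta \in (0,1/2]$ and let
$\Theta_\tau := e^{-3K_\tau} (1 + \ell_\tau^2)^{-1} (1 + m_\tau^2)^{-1}$.
\begin{itemize}
\item[\textup{(i)}] If $\sigma$, $\tau \in [\delta,2\delta]$ are
distinct then
$\expn[ \Theta_\sigma \Theta_\tau ] \lesssim \delta^6 / |\sigma - \tau|$.
\item[\textup{(ii)}] If $\xi \in \evecs$ then
$\ip{\xi}{f_{\delta,c}} \to 0$ as $\delta \to 0$, uniformly for
$c \in [1,2]$.
\item[\textup{(iii)}] The inner product
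$\ip{f_{\sigma,c}}{f_{\delta,c'}}$ is positive for all
$\sigma \in (0,1]$ and $c$, $c' \in [1,2]$. If
$0 \le \sigma - \delta \le \delta^{5/2}$ and
$|c - c'| \le \delta^{3/2}$ then
$\ip{f_{\sigma,c}}{f_{\delta,c'}} \gtrsim \delta^{-4}$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the Gaussian measures $\bP^J$ of Proposition~\ref{prp:tilt},
and begin with three observations.

First, the function
\[
u(s) = \frac37 \Bigl( \frac{\tau + s}{\tau + 1} \Bigr)^4 +
\frac47 \Bigl( \frac{\tau + s}{\tau + 1} \Bigr)^{-3}
\]
satisfies $u'' = 12 (\tau + s)^{-2} u$, $u(1) = 1$ and $u'(1) = 0$.
Hence, by Proposition~\ref{prp:cm},
\begin{equation}\label{eqn:mass}
\expn[ e^{-6K_\tau} ] = u(0)^{-1/2} \asymp \tau^{3/2}.
\end{equation}

Second, the operator associated with $K_\tau$ has quadratic form
$\int_0^1 (\tau + s)^{-2} \bigl( \int_0^s h \bigr)^2 \std s$, which is
at most $4 \| h \|^2$ by Hardy's inequality. So, for real $h$,
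\begin{equation}\label{eqn:var}
\tfrac{1}{49} \| h \|^2 \le \Var W(h) \le \| h \|^2
\qquad \text{under } \bP^{3K_\tau} \text{ and under } \bP^{6K_\tau}.
\end{equation}

Third, if $\sigma$, $\tau \in [\delta,2\delta]$ and $\lambda_1$,
$\lambda_2$, $\lambda_3 \in \R$ then
\begin{equation}\label{eqn:gram}
\| \lambda_1 \mu_\sigma + \lambda_2 v_\sigma +
\lambda_3 (v_\tau - v_\sigma) \|^2 \gtrsim
\lambda_1^2 \delta^{-1} + \lambda_2^2 \delta^{-3} +
\lambda_3^2 (\tau - \sigma)^2 \delta^{-5}.
\end{equation}
To see this, restrict to $[0,\delta]$ and substitute $s = \delta w$,
$\sigma = \delta a$ and $\tau = \delta a'$. It then suffices to bound
from below the Gram matrix in $L^2[0,1]$ of the functions
\[
(a + w)^{-1} - d, \qquad (a + w)^{-2} \qquad \text{and} \qquad
\frac{(a' + w)^{-2} - (a + w)^{-2}}{a' - a},
\]
uniformly for $(a,a',d) \in [1,2]^2 \times [0,1]$, where the last
function means $-2(a + w)^{-3}$ if $a' = a$. These functions depend
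continuously on the parameters, and inspection of their poles shows
that they are linearly independent. The bound follows by compactness.

(i) By (\ref{eqn:var}) and (\ref{eqn:gram}), the covariance matrix of
$(m_\sigma, \ell_\sigma, \ell_\tau - \ell_\sigma)$ under
$\bP^{6K_{2\delta}}$ has determinant
$\gtrsim (\tau - \sigma)^2 \delta^{-9}$. Hence the joint density of
$(m_\sigma, \ell_\sigma, \ell_\tau)$ under this measure is
$\lesssim \delta^{9/2} / |\tau - \sigma|$. As $K_\tau$ is decreasing in
$\tau$,
\[
\Theta_\sigma \Theta_\tau \le e^{-6K_{2\delta}}
(1 + m_\sigma^2)^{-1} (1 + \ell_\sigma^2)^{-1} (1 + \ell_\tau^2)^{-1},
\]
and the claim follows from (\ref{eqn:mass}).

(ii) Let $J_\tau := 3K_\tau + m_\tau^2$. The conditional law of
$\ell_\delta$ given $m_\delta$ is the same under $\bP^{J_\delta}$ as
under $\bP^{3K_\delta}$, and its variance is $\gtrsim \delta^{-3}$, by
(\ref{eqn:var}) and (\ref{eqn:gram}). Thus
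$\Var \ell_\delta \gtrsim \delta^{-3}$ under $\bP^{J_\delta}$. The
conjugate of an exponential vector is a multiple of
$\exp\bigl( W(h_1) + \ri W(h_2) \bigr)$ for some real $h_1$ and $h_2$,
and
\[
\bigl| \expn[ e^{W(h_1) + \ri W(h_2)} f_{\delta,c} ] \bigr| \le
\delta^{-3} \exp\Bigl( \tfrac12 \| h_1 \|^2 -
\tfrac12 \Var\bigl( W(h_2) + c \ell_\delta \bigr) \Bigr),
\]
with the variance taken under $\bP^{J_\delta}$. Since
$\Var W(h_2) \le \| h_2 \|^2$, this tends to zero uniformly in~$c$.

(iii) Evaluating a characteristic function under
$\bP^{J_\sigma + J_\delta}$ shows that the inner product is real and
\[
\ip{f_{\sigma,c}}{f_{\delta,c'}} \ge (\sigma\delta)^{-3} \,
\expn[ e^{-J_\sigma - J_\delta} ] \,
\exp\bigl( -\tfrac12 \| c' v_\delta - c v_\sigma \|^2 \bigr) > 0.
\]
Now suppose that the further conditions hold. As
$\| v_\delta \| \le \delta^{-3/2}$ and
$\| v_\sigma - v_\delta \| \le (\sigma - \delta) \delta^{-5/2}$, we
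have that $\| c' v_\delta - c v_\sigma \| \le 3$. Let
$m_\pm := m_\sigma \pm m_\delta$, so that
$J_\sigma + J_\delta \le 6K_\delta + (m_+^2 + m_-^2)/2$. If $\Sigma$ is
the covariance matrix of $(m_+,m_-)$ under $\bP^{6K_\delta}$ then its
diagonal entries are at most
$\| \mu_\sigma + \mu_\delta \|^2 \le 4/\delta$ and
$\| \mu_\sigma - \mu_\delta \|^2 \le (\sigma - \delta)^2 \delta^{-3}
\le 1$. Therefore
\[
\expn[ e^{-J_\sigma - J_\delta} ] \ge
\expn[ e^{-6K_\delta} ] \det(I + \Sigma)^{-1/2} \gtrsim
\delta^{3/2} \delta^{1/2} = \delta^2,
\]
which gives the result.
\end{proof}

\begin{theorem}\label{thm:brownian}
If $F$ is a bounded, real, progressively measurable process which
satisfies \textup{(\ref{eqn:close})} then $\int_0^t F_s \std\Lambda_s$
is not essentially self-adjoint for any $t \in (0,1]$. In particular,
this applies to the integral \textup{(\ref{eqn:example})}.
\end{theorem}
\begin{proof}
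Condition (\ref{eqn:close}) is preserved by Brownian scaling, so we may
take $t = 1$. Fix a smooth, non-negative function $\theta \neq 0$ with
support in $(1,2)$, and let
\[
x_\tau := \int_1^2 \theta(c) f_{\tau,c} \std c, \qquad
y_\tau := \frac16 \int_1^2 c \, \theta(c) f_{\tau,c} \std c
\qquad \text{and} \qquad
z_\tau := L x_\tau - \ri \partial_\tau y_\tau.
\]
The Fourier transforms of $\theta(c)$, $c\theta(c)$ and $c^2\theta(c)$
decrease rapidly, as does $m \mapsto e^{-m^2}$. By
Lemma~\ref{lem:wkb}, there is therefore a tame family $(\beta_\tau)$
such that
\[
|x_\tau| + |z_\tau| \le \tau^{-3} \beta_\tau \Theta_\tau
\qquad \text{almost surely.}
\]
Let $J$ be a subinterval of $[\delta,2\delta]$, where
$\delta \le 1/2$. Since $0 \le \Theta_\tau \le 1$, H\"older's
inequality and Lemma~\ref{lem:gauss}(i) give that
\begin{align*}
\Bigl\| \int_J z_\tau \std\tau \Bigr\|^2 & \le \delta^{-6}
\sup_{\tau \in J} \| \beta_\tau \|_{20}^2 \int_J \int_J
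\expn[ \Theta_\sigma \Theta_\tau ]^{9/10} \std\sigma \std\tau \\
& \lesssim \delta^{-6} \log^2(2/\delta) \,
\delta^{54/10} \delta^{11/10} = \delta^{1/2} \log^2(2/\delta),
\end{align*}
and likewise with $x_\tau$ in place of $z_\tau$. Summing over dyadic
intervals, the vectors
\[
x^\delta := \int_\delta^1 x_\tau \std\tau \qquad \text{and} \qquad
z^\delta := \ri y_1 + \int_\delta^1 z_\tau \std\tau
\]
converge in $\fock$ as $\delta \to 0$, to $x$ and $z$, say.

Now $x^\delta \in \cB$ and $L x^\delta = z^\delta - \ri y_\delta$. By
Lemma~\ref{lem:gauss}(ii),
\[
\ip{L\xi}{x} = \lim_{\delta \to 0} \ip{\xi}{z^\delta - \ri y_\delta}
= \ip{\xi}{z} \qquad \text{for all } \xi \in \evecs,
\]
so $x \in \Dom L^*$ and $L^* x = z$. As $\ip{x^\delta}{L x^\delta}$ is
real,
\[
\im \ip{x^\delta}{z^\delta} = \re \ip{x^\delta}{y_\delta} =
\frac16 \int_\delta^1 \int_1^2 \int_1^2 c' \theta(c) \theta(c')
\ip{f_{\sigma,c}}{f_{\delta,c'}} \std c \std c' \std\sigma.
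\]
By Lemma~\ref{lem:gauss}(iii) the integrand is non-negative, and, for
small $\delta$, the region where $\sigma - \delta \le \delta^{5/2}$ and
$|c - c'| \le \delta^{3/2}$ contributes at least a fixed positive
multiple of $\delta^{5/2} \delta^{3/2} \delta^{-4} = 1$. Hence
$\im \ip{x}{L^* x} > 0$, so $L^*$ is not symmetric.
\end{proof}

\begin{remark}
The operator $L$ commutes with complex conjugation on $L^2(\bP)$, so
it has self-adjoint extensions; the stochastic integral does not
determine which of them is meant. The phenomenon is peculiar to
identity adaptedness, since vacuum-adapted integrals of bounded
integrands are bounded \cite[Appendix~A]{Blt19}.
\end{remark}

\begin{question}
Is $\int_0^1 \sin(W_s) \std\Lambda_s$ essentially self-adjoint? We
expect not, but $\| \sin W_s - W_s \|_p$ has order $s^{3/2}$, so the
proof above does not apply.
\end{question}

\section{A hidden initial space}\label{sec:hidden}

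\begin{notation}\label{not:hidden}
Let $\ini$ be a Hilbert space with orthonormal basis
$(e_n)_{n \in \N}$, and let $(q_k)_{k \in \N}$ be integers with
$q_k \ge 2^k$. Let $Z$ be either $\Lambda$ or $W$, and let $Z_{s,t}$
denote its self-adjoint increment, acting in $\fock_{[s,t)}$. Put
$t_k := 2^{-k-1}$ and $\cH_k := \fock_{t_k)}$ for $k \in \Z_+$, and
\[
\cK_k := \fock_{[t_k,t_{k-1})}, \qquad Z_k := Z_{t_k,t_{k-1}}
\qquad \text{and} \qquad \omega_k := \frac{\pi}{2q_k}
\qquad \text{for } k \in \N.
\]
Thus $\cH_{k-1} = \cH_k \otimes \cK_k$, each $\omega_k < 1$ and
$\sum_k \omega_k < \infty$.

Choose an orthonormal sequence $(\phi_{k,n})_{n \in \N}$ of
one-particle vectors in $\cK_k$, and a finite-particle unit vector
$\psi_k \in \cK_k$, orthogonal to all vectors with at most one
particle, such that
\[
\| (Z_k - q_k) \psi_k \| \le 1.
\]
If $Z = \Lambda$, any unit vector with $q_k$ particles will do. If
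$Z = W$, factorise $\cK_k$ as the Fock space over the constant
functions tensored with the Fock space over their orthogonal
complement. Then $Z_k$ acts in the first factor, with spectrum $\R$
and with the finite-particle vectors as a core, so we may take an
approximate eigenvector there and tensor it with a two-particle vector
in the second factor.

For $k \in \Z_+$ and $n \in \N$, define vectors in $\cH_k$ by
\[
b_{k,n} := \Omega \otimes \phi_{k+1,n} \qquad \text{and} \qquad
a_{k,n} := b_{k+1,n} \otimes \psi_{k+1}.
\]
For fixed $k$, these finite-particle vectors and $\Omega$ form an
orthonormal set. For $k \in \N$, let
\[
B_k := \omega_k \sum_{n=1}^k \bigl( \dyad{b_{k,n}}{a_{k,n}} -
\dyad{a_{k,n}}{b_{k,n}} \bigr) \qquad \text{and} \qquad
U_k := \exp( B_k \otimes Z_k ).
\]
Then $B_k$ is skew-adjoint on $\cH_k$ and $U_k$ is unitary on
$\cH_{k-1}$. If $n \le k$ then $e^{zB_k}$ rotates $a_{k,n}$ towards
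$b_{k,n}$ through the angle $\omega_k z$. Hence
$e^{q_k B_k} a_{k,n} = b_{k,n}$ and
\begin{equation}\label{eqn:step}
\| U_k (a_{k,n} \otimes \psi_k) - a_{k-1,n} \| \le
\omega_k \| (Z_k - q_k) \psi_k \| \le \omega_k \qquad (n \le k).
\end{equation}

Finally, let $\cL_k := \cdots \otimes \cK_{k+2} \otimes \cK_{k+1}$ be
the infinite tensor product with stabilising vector
$\Psi_k := \cdots \otimes \psi_{k+2} \otimes \psi_{k+1}$. If $l \ge k$
then $\cL_k = \cL_l \otimes \fock_{[t_l,t_k)}$, and the subspaces
$\Psi_l \otimes \fock_{[t_l,t_k)}$ increase with $l$ and have dense
union.
\end{notation}

Although $B_k$ is small, the estimate (\ref{eqn:step}) shows that
$U_k$ passes the label $n$ from one interval to the next when the
noise is in the state $\psi_k$. Following the label back to time $0$
produces a copy of $\ini$.

\begin{proposition}\label{prp:V}
For each $k \in \Z_+$ there is an isometry
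$V_k : \ini \otimes \cL_k \to \cH_k$ such that
\begin{equation}\label{eqn:V}
V_k (e_n \otimes \Psi_j \otimes \xi) = \lim_{l \to \infty}
U_{k+1} \cdots U_l
( a_{l,n} \otimes \psi_l \otimes \cdots \otimes \psi_{j+1} \otimes \xi )
\end{equation}
whenever $j \ge k$ and $\xi \in \fock_{[t_j,t_k)}$. These isometries
have the following properties.
\begin{itemize}
\item[\textup{(i)}] $V_k = U_{k+1} (V_{k+1} \otimes I)$.
\item[\textup{(ii)}] $V_k^* \Omega = 0$, and $V_k^* b_{k,n} = 0$ for
all $n$.
\item[\textup{(iii)}] $V_k^* a_{k,n} \in e_n \otimes \cL_k$ if
$n \le k$.
\end{itemize}
\end{proposition}
\begin{proof}
By (\ref{eqn:step}), the $l$th and $(l-1)$th terms of the sequence in
(\ref{eqn:V}) differ by at most $\omega_l \| \xi \|$ once $l$ is
large, so the limit exists. It is consistent as $j$ varies, and it
preserves inner products because $(a_{l,n})_{n \in \N}$ is
orthonormal. This defines $V_k$, and (i) is clear.

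As $B_l \Omega = 0$, the operator $U_l$ fixes every vector whose
factor in $\cH_l$ is $\Omega$. Since $a_{l,n} \perp \Omega$, each term
in (\ref{eqn:V}) is orthogonal to $\Omega$, so $V_k^* \Omega = 0$. By
(i), $V_k^* b_{k,n} = V_{k+1}^* \Omega \otimes \phi_{k+1,n} = 0$.

For (iii), let $d_k$ be the distance from $V_k^* a_{k,n}$ to
$e_n \otimes \cL_k$. If $k \ge n$ then
\[
U_{k+1}^* a_{k,n} =
b_{k+1,n} \otimes \cos(\omega_{k+1} Z_{k+1}) \psi_{k+1} +
a_{k+1,n} \otimes \sin(\omega_{k+1} Z_{k+1}) \psi_{k+1},
\]
so (i) and (ii) imply that
\[
V_k^* a_{k,n} =
V_{k+1}^* a_{k+1,n} \otimes \sin(\omega_{k+1} Z_{k+1}) \psi_{k+1}.
\]
Thus $d_k \le d_{k+1}$. On the other hand, (\ref{eqn:step}) gives that
\[
d_k \le \| a_{k,n} - V_k (e_n \otimes \Psi_k) \| \le
\sum_{l > k} \omega_l \to 0 \qquad \text{as } k \to \infty.
\]
Hence $d_k = 0$ for all $k \ge n$.
\end{proof}

\begin{theorem}\label{thm:hidden}
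Let $H$ be a symmetric operator in $\ini$ whose domain is the linear
span of $(e_n)_{n \in \N}$, and suppose that
\[
\kappa := \sup_{k \in \N} \, 2 \omega_k \sum_{n=1}^k \| H e_n \|
< \infty.
\]
Then there is a symmetric quantum semimartingale $X$, of the form
\[
\int N \std\Lambda \quad \text{if } Z = \Lambda
\qquad \text{and} \qquad
\int G \std W + \int R \std s \quad \text{if } Z = W,
\]
with self-adjoint integrands of norm at most $\kappa$, such that
\[
\ol{X_t} = V_0 (H \otimes I) V_0^* \otimes I_{[1/2}
\qquad \text{for all } t \in [1/2,1].
\]
For every $t \in (0,1]$, the operator $\ol{X_t}$ is unitarily
equivalent to $\ol{X_1}$.
\end{theorem}
\begin{proof}
Let $Y_k := V_k (H \otimes I) V_k^*$. This is a closed symmetric
operator, the direct sum of a copy of $H \otimes I$ and the zero
operator on $\ker V_k^*$. Proposition~\ref{prp:V} shows that
$Y_{k-1} = U_k (Y_k \otimes I) U_k^*$, and that
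\[
Y_k \Omega = 0, \qquad Y_k b_{k,n} = 0 \qquad \text{and} \qquad
\| Y_k a_{k,n} \| \le \| H e_n \| \qquad (n \le k).
\]
In particular, $Y_k B_k$ is everywhere defined and has norm at most
$\kappa/2$.

We first construct the integrands. The commutator $B_k Y_k - Y_k B_k$
agrees on $\Dom Y_k$ with the self-adjoint operator
$C_k := -Y_k B_k - (Y_k B_k)^*$, which has norm at most $\kappa$. As
$B_k$ is bounded for the graph norm of $Y_k$, the group $e^{zB_k}$
preserves $\Dom Y_k$ and may be differentiated there. Hence
\begin{equation}\label{eqn:conj}
e^{zB_k} Y_k e^{-zB_k} = Y_k + \Phi_k(z), \qquad \text{where} \quad
\Phi_k(z) := \int_0^z e^{wB_k} C_k e^{-wB_k} \std w.
\end{equation}
The spectrum of $B_k$ is $\{0, \pm \ri\omega_k\}$, so $\Phi_k'$ is a
trigonometric polynomial. By (\ref{eqn:conj}), $\Phi_k$ is periodic,
and therefore
\[
\Phi_k(z) = \sum_{j=-2}^2 e^{\ri j \omega_k z} D_{k,j}
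\qquad \text{for some } D_{k,j} \in B(\cH_k).
\]
Moreover, $\| \Phi_k'(z) \| \le \kappa$,
$\| \Phi_k''(z) \| \le 2\kappa$ and $\Phi_k(z) \Omega = 0$ for all
$z \in \R$.

For $t \in [t_k,t_{k-1}]$, the increment $Z_{t_k,t}$ acts in a
different tensor factor from $Y_k$ and $B_k$. By the spectral theorem
it may be substituted for $z$ in (\ref{eqn:conj}), which gives the
following operator in $\fock$:
\[
Y(t) := \exp( B_k \otimes Z_{t_k,t} ) \, Y_k \,
\exp( -B_k \otimes Z_{t_k,t} ) = Y_k + \Phi_k( Z_{t_k,t} ).
\]
These definitions agree at the end points, with $Y(t_k) = Y_k$, and we
let $Y(t) := Y_0$ for $t \ge t_0$. The operators $Y(t)$ are unitarily
equivalent to one another. For $s \in [t_k,t_{k-1})$, let
\begin{align*}
N_s & := \Phi_k( Z_{t_k,s} + 1 ) - \Phi_k( Z_{t_k,s} )
&& \text{if } Z = \Lambda, \\
G_s & := \Phi_k'( Z_{t_k,s} ) \quad \text{and} \quad
R_s := \tfrac12 \Phi_k''( Z_{t_k,s} ) && \text{if } Z = W,
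\end{align*}
and let the integrands be zero at all other times. They are
self-adjoint and have norm at most $\kappa$. If $X$ is their integral
then Proposition~\ref{prp:exp}, applied to each term of $\Phi_k$, shows
that $X_t - X_{t_k} = \Phi_k( Z_{t_k,t} )$ on $\evecs$ for all
$t \in [t_k,t_{k-1}]$. Consequently, for each $t \in (0,1]$ there is a
bounded operator $\Delta_t$ such that
\[
\ol{X_1} = \ol{X_t} + \Delta_t \qquad \text{and} \qquad
Y_0 = Y(t) + \Delta_t.
\]
The operators $\ol{X_t}$, for $t \in (0,1]$, thus have a common domain
$\cD_X$, and it remains only to prove that $\ol{X_1} = Y_0$.

Suppose $f$ vanishes on $[0,t_l)$. If $s < t_l$ then $\nabla_s$ and the
integrands at time $s$ annihilate $\evec{f}$, so
$X_{t_l} \evec{f} = 0 = Y_l \evec{f}$. Hence
$X_1 \evec{f} = Y_0 \evec{f}$. As $l$ and $f$ vary, these vectors span
a core for $\ol{X_1}$, by Lemma~\ref{lem:number}(i), so
$\ol{X_1} \subseteq Y_0$.

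For the reverse inclusion, Lemma~\ref{lem:number}(iii) shows that
$\cD_X$ contains $u \otimes \fock_{[t_l}$ for every $l$ and every
finite-particle vector $u \in \cH_l$. In particular, $\cD_X$ contains
$\ran B_l \otimes \fock_{[t_l}$, which includes the range of
$U_l - I$. Thus $\cD_X$ is invariant under every $U_l$.

Let $V := V_0 \otimes I_{[t_0}$ and
$\zeta := e_n \otimes \Psi_j \otimes \xi$, where
$\xi \in \fock_{[t_j}$. For $l \ge \max\{j,n\}$, put
\[
\xi_l := \psi_l \otimes \cdots \otimes \psi_{j+1} \otimes \xi
\qquad \text{and} \qquad
x_l := U_1 \cdots U_l ( a_{l,n} \otimes \xi_l ) \in \cD_X.
\]
Then $x_l \to V\zeta$, and
$V^* x_l = V_l^* a_{l,n} \otimes \xi_l$ has first factor $e_n$, by
Proposition~\ref{prp:V}. Therefore
\[
\| Y_0 ( x_l - V\zeta ) \| \le \| H e_n \| \, \| x_l - V\zeta \| \to 0.
\]
As $\ol{X_1}$ is a closed restriction of $Y_0$, it follows that
$V\zeta \in \cD_X$. The vectors $\zeta$ span a core for $H \otimes I$,
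so $V \Dom(H \otimes I) \subseteq \cD_X$.

Finally, if $x \in \evecs$ then $x \in \Dom Y_0$, so
$VV^* x \in \cD_X$ and $(I - VV^*) x \in \cD_X$. Vectors of this last
form are dense in $\ker V^*$, on which $Y_0$ vanishes, so
$\ker V^* \subseteq \cD_X$. Thus $\cD_X = \Dom Y_0$, as required.
\end{proof}

\section{The embedding theorem}\label{sec:embed}

\begin{theorem}\label{thm:embed}
Let $\cD$ be a dense subspace, of finite or countable dimension, in a
Hilbert space $\hilb$. Let $e \in \cD$ be a unit vector and let
$(H_i)_{i \in \N}$ be symmetric operators with domain $\cD$.
\begin{itemize}
\item[\textup{(i)}] There exist a unitary operator
$\Gamma : \hilb \otimes \ell^2 \to \fock$, a unit vector
$u \in \ell^2$ with $\Gamma(e \otimes u) = \Omega$, and self-adjoint
bounded integrands $G^i$ and $R^i$ such that, for every $i$, the
operator $\Gamma (H_i \otimes I) \Gamma^*$ is the closure of
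\[
\int_0^1 G^i_s \std W_s + \int_0^1 R^i_s \std s.
\]
\item[\textup{(ii)}] If $\ip{e}{H_i e} = 0$ for every $i$ then the same
statement holds with these integrals replaced by martingales
\[
\int_0^1 N^i_s \std\Lambda_s + \int_0^1 G^i_s \std W_s,
\]
where $N^i$ and $G^i$ are self-adjoint bounded integrands.
\end{itemize}
\end{theorem}
\begin{proof}
After tensoring $\hilb$ with $\ell^2$, and $\cD$ with the finitely
supported sequences, we may assume that $\hilb$ is infinite
dimensional. Let $\ini := \{e\}^\perp$, and choose an orthonormal
basis $(e_n)_{n \in \N}$ of $\ini$ which spans $\cD \cap \ini$. If
$H_i'$ is the compression of $H_i$ to $\ini$ and $h_i$ is the
component of $H_i e$ in $\ini$ then
\[
H_i = (0 \oplus H_i') + Q_i, \qquad \text{where} \quad
Q_i := \ip{e}{H_i e} \dyad{e}{e} + \dyad{h_i}{e} + \dyad{e}{h_i}.
\]
In Notation~\ref{not:hidden}, take $Z = W$ for (i) and $Z = \Lambda$
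for (ii), and choose $q_k \ge 2^k$ so large that
$q_k \ge \sum_{n=1}^k \| H_i' e_n \|$ whenever $i \le k$. Then
Theorem~\ref{thm:hidden} applies to every $H_i'$, with the same
isometry $V_0$, and yields a process $X^i$.

The space $\ker V_0^*$ contains $\Omega$ and all the vectors
$b_{0,n}$, so it is infinite dimensional. Hence $V_0$ extends to a
unitary operator $\Gamma_0 : \hilb \otimes \cL_0 \to \cH_0$ such that
$\Gamma_0 (e \otimes \Psi_0) = \Omega$, and
\[
\ol{X^i_1} = \Gamma_0 \bigl( (0 \oplus H_i') \otimes I \bigr)
\Gamma_0^* \otimes I_{[1/2}.
\]
Let $\widetilde{Q}_i := \Gamma_0 (Q_i \otimes I) \Gamma_0^* \in
B(\fock_{1/2)})$, identify $\ell^2$ with $\cL_0 \otimes \fock_{[1/2}$
and put $u := \Psi_0 \otimes \Omega$.

For (i), add $\int_{1/2}^1 2 \widetilde{Q}_i \std s$ to $X^i_1$ and
take $\Gamma := \Gamma_0 \otimes I_{[1/2}$.

For (ii), let $\gamma$ be the self-adjoint unitary operator of
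Proposition~\ref{prp:fermi}, and add to $X^i_1$ the integral
\[
\int_{1/2}^1 \sqrt{2} \, \widetilde{Q}_i \otimes
(-1)^{\Lambda_{1/2,s}} \std W_s = \widetilde{Q}_i \otimes \gamma.
\]
The reflexion $J := 2 \dyad{e}{e} - I$ commutes with $0 \oplus H_i'$,
and it anticommutes with $Q_i$ because $\ip{e}{H_i e} = 0$. Thus the
unitary operator
\[
\Xi := I \otimes I \otimes \tfrac12 (I + \gamma) +
J \otimes I \otimes \tfrac12 (I - \gamma)
\qquad \text{on } \hilb \otimes \cL_0 \otimes \fock_{[1/2}
\]
fixes $e \otimes u$, commutes with
$(0 \oplus H_i') \otimes I \otimes I$ and conjugates
$Q_i \otimes I \otimes I$ to $Q_i \otimes I \otimes \gamma$. The result
follows with $\Gamma := (\Gamma_0 \otimes I_{[1/2}) \Xi$.
\end{proof}

\begin{corollary}\label{cor:all}
An operator is unitarily equivalent to $\ol{X_1}$ for some symmetric
quantum semimartingale $X$ if and only if it is unitarily equivalent
to $H \otimes I_{\ell^2}$ for some closed symmetric operator $H$ in a
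non-zero separable Hilbert space.
\end{corollary}
\begin{proof}
Necessity follows from Lemma~\ref{lem:number}(iii). Conversely, the
graph of $H$ is separable, so $H$ has a core of at most countable
dimension, and Theorem~\ref{thm:embed}(i) applies.
\end{proof}

In particular, each deficiency index of $X_t$ is $0$ or $\infty$. All
four possibilities occur for martingales with a single integrator.

\begin{corollary}\label{cor:indices}
Let $Z$ be $W$ or $\Lambda$, and let $d_+$, $d_- \in \{0,\infty\}$.
There is a self-adjoint bounded integrand $G$ such that
$\int_0^t G_s \std Z_s$ has deficiency indices $(d_+,d_-)$ for every
$t \in (0,1]$. If $d_+ \neq d_-$ then none of these operators has a
self-adjoint extension in $\fock$.
\end{corollary}
\begin{proof}
Take a closed symmetric operator in $\ini$ with these indices, and let
$H$ be its restriction to a core spanned by an orthonormal basis.
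Apply Theorem~\ref{thm:hidden}, with $(q_k)$ large enough. Each
$\ol{X_t}$ is unitarily equivalent to the direct sum of $H \otimes I$
and a zero operator, so it has indices $(d_+,d_-)$. If $Z = W$,
discard the time integral; this is a bounded self-adjoint
perturbation, so it does not alter the indices.
\end{proof}

\begin{remark}
When $d_+ \neq d_-$, localisation fails completely. By
Proposition~\ref{prp:local}, no subsequence of the stopped martingales
converges to an observable in the strong resolvent sense. The same is
true for any other self-adjoint approximations which converge on the
exponential domain, whether they come from stopping times, Riemann
sums or discrete models of the noise.
\end{remark}

\begin{remark}
Theorem~\ref{thm:embed} may be read as an embedding theorem of
Skorokhod type, in which the time horizon is fixed. Taking $H_1$ to be
a multiplication operator shows that every centred probability law
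with finite variance is the vacuum distribution of a self-adjoint
terminal value of a martingale with bounded integrands. Classical
integrals of bounded integrands with respect to Brownian motion and
the compensated Poisson process, in contrast, have moments of all
orders. Applied to a GNS representation, part (i) realises every state
on a countably generated unital $*$-algebra as a joint vacuum
distribution. Part (ii) also shows that the obstruction to martingale
representation found by Journ\'e and Meyer \cite{JoM86} disappears if
one works up to unitary equivalence and multiplicity.
\end{remark}

\section{A sharp criterion}\label{sec:band}

\begin{definition}
Let $b : \Z_+ \to \N$ be non-decreasing. A bounded integrand $F$ has
\emph{bandwidth} $b$ if $F_s$ and $F_s^*$ map $P_n \fock$ into
$P_{n + b(n)} \fock$ for all $s \in [0,1]$ and $n \in \Z_+$. For
$n \ge 1$, this says that they map the pre-$S_n$ space into the
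pre-$S_{n + b(n)}$ space.
\end{definition}

\begin{theorem}\label{thm:band}
Let $b : \Z_+ \to \N$ be non-decreasing.
\begin{itemize}
\item[\textup{(i)}] Every symmetric quantum semimartingale whose
integrands have bandwidth $b$ is essentially self-adjoint if and only
if $\sum_{n \ge 1} n^{-1} b(n)^{-1} = \infty$.
\item[\textup{(ii)}] Every such process with no gauge term is
essentially self-adjoint if and only if
$\sum_{n \ge 1} n^{-1/2} b(n)^{-1} = \infty$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\alpha := 1$ in case (i) and $\alpha := 1/2$ in case (ii).

Suppose that the series diverges, and let $L := \ol{X_t}$ for a
process of the relevant type. Put $n_0 := 1$ and
$n_{j+1} := n_j + b(n_j) + 1$. The terms of the series with
$n_j \le n < n_{j+1}$ have sum at most $2 n_j^{-\alpha}$, so
$\sum_j n_j^{-\alpha} = \infty$. If $\Pi_j := P_{n_j}$ then
(\ref{eqn:form}) shows that $L$ maps $\Pi_j \fock$ into
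$\Pi_{j+1} \fock$. Let $L^* y = \pm \ri y$ and put
$y_j := (\Pi_j - \Pi_{j-1}) y$ for $j \ge 1$. By symmetry and
Lemma~\ref{lem:number}(ii),
\[
\| \Pi_j y \|^2 = | \im \ip{y}{L \Pi_j y} | =
| \im \ip{y_{j+1}}{L y_j} | \lesssim
n_j^\alpha \| y_j \| \, \| y_{j+1} \|.
\]
Hence $\sum_j n_j^{-\alpha} \| \Pi_j y \|^2 < \infty$, which forces
$y = 0$. Thus $L$ is self-adjoint.

Now suppose that the series converges, so that
\begin{equation}\label{eqn:condense}
\sum_{k=1}^\infty 2^{k(1 - \alpha)} / b(2^k) < \infty
\end{equation}
by condensation. Consider the intervals
\[
J := \bigl[ 0, \tfrac14 \bigr), \qquad
I_0 := \bigl[ \tfrac14, \tfrac12 \bigr) \qquad \text{and} \qquad
I_k := \bigl[ \tfrac12 + \tfrac{1}{2k+2}, \tfrac12 + \tfrac{1}{2k}
\bigr) \quad (k \in \N).
\]
They occur in the order $J$, $I_0$, \ldots, $I_3$, $I_2$, $I_1$, and
$|I_k| \ge 1/(4k^2)$ for $k \in \N$.

We define a sequence of configurations $(\nu; m_0, m_1, \ldots)$, in
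which $\nu$ counts particles in $J$ and $m_l$ counts those in $I_l$.
Each step from one configuration to the next has a \emph{driver}
$l \in \Z_+$. Initially $\nu = m_0 = m_1 = 2$ and the other entries
vanish. The steps are grouped into stages, and stage $k \in \N$ begins
with
\[
\nu = m_k = 2^k, \qquad m_0 \ge 2^k \qquad \text{and} \qquad
m_l = 0 \quad \text{for all } l > k.
\]
Its first $\lceil 5 \cdot 2^k / b(2^k) \rceil$ steps have driver $0$
and raise $\nu$ to $6 \cdot 2^k$, by at most $b(2^k)$ at a time. Its
last step has driver $k$; this lowers $\nu$ to $2^{k+1}$ and adds
$2^{k+1}$ to each of $m_0$ and $m_{k+1}$. In case (ii), every step also
adds $1$ to $m_l$, where $l$ is its driver. Note that a step with
driver $l$ changes nothing to the right of $I_l$.

Let the $j$th configuration be $(\nu_j; m_{j,0}, m_{j,1}, \ldots)$,
where $j \in \Z_+$, and let $l(j)$ be the driver of the step which
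leaves it. Fix an orthonormal sequence $(g_j)$ in $L^2(J)$. Let
$\xi_j$ be the normalised number state with $\nu_j$ particles in the
mode $g_j$, with $m_{j,l}$ particles in the mode
$|I_l|^{-1/2} 1_{I_l}$ for each $l$, and with no others. The factors of
these vectors in $\fock_J$ are mutually orthogonal. Put
\[
\lambda_j := m_{j,l(j)} \quad \text{in case (i)}
\qquad \text{and} \qquad
\lambda_j := \bigl( |I_{l(j)}| ( m_{j,l(j)} + 1 ) \bigr)^{1/2}
\quad \text{in case (ii)}.
\]
By (\ref{eqn:condense}),
\[
\sum_{j=0}^\infty \lambda_j^{-1} \le \sum_{k=1}^\infty 2^{-k\alpha}
\bigl( 2 \lceil 5 \cdot 2^k / b(2^k) \rceil + 2k \bigr) < \infty.
\]
Thus the sequence defined by $c_0 := \lambda_0^{-1/2}$ and
$c_j := ( \lambda_{j-1}^{-1} + \lambda_j^{-1} )^{1/2}$ is square
summable, and $w_j := ( \lambda_j c_j c_{j+1} )^{-1} \le 1$.

Let $\eta_j$ and $\eta_j'$ be the factors of $\xi_j$ and $\xi_{j+1}$ in
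the Fock space to the left of $I_{l(j)}$, and let
\[
T_l := \sum_{j \,:\, l(j) = l} w_j \dyad{\eta_j'}{\eta_j}
\qquad (l \in \Z_+).
\]
Both families of vectors in this sum are orthonormal, so
$\| T_l \| \le 1$. If $l \ge 1$ then $T_l$ preserves the number of
particles, and each term of $T_0$ takes $\nu_j$ particles to between
$\nu_j$ and $\nu_j + b(\nu_j)$ particles. Hence setting $G_s := T_l$
for $s \in I_l$, and $G_s := 0$ otherwise, defines a bounded integrand
with bandwidth~$b$. Let $L$ be the closure of
\[
\int_0^1 ( G_s + G_s^* ) \std\Lambda_s \quad \text{in case (i)}
\qquad \text{and} \qquad
\int_0^1 ( G_s^* \std A_s + G_s \std A^\dagger_s )
\quad \text{in case (ii)}.
\]
On each $I_l$ the integrand is constant, so its contribution to
(\ref{eqn:form}) is given by the corresponding increments of the
integrators. Orthogonality in $\fock_J$ shows that $T_l \xi_j = 0$
unless $l = l(j)$, and that $T_l^* \xi_j = 0$ unless $j \ge 1$ and
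$l = l(j-1)$. Therefore
\[
L \xi_j = w_j \lambda_j \xi_{j+1} + w_{j-1} \lambda_{j-1} \xi_{j-1}
= \frac{\xi_{j+1}}{c_j c_{j+1}} + \frac{\xi_{j-1}}{c_{j-1} c_j},
\]
where the second term is absent if $j = 0$.

Let $y := \sum_j \ri^j c_j \xi_j$. Applying $L$ to the sum over
$j \le n$ gives $\ri c_0^{-1} \xi_0$ plus a linear combination of
$\xi_n$ and $\xi_{n+1}$. As $\nu_n \to \infty$, these last two vectors
are eventually orthogonal to any given finite-particle vector. The
finite-particle vectors form a core for $L$, so $y \in \Dom L^*$ and
$L^* y = \ri c_0^{-1} \xi_0$. Thus $\ip{y}{L^* y} = \ri$, and $L$ is
not self-adjoint.
\end{proof}

\begin{example}
Integrands of bandwidth $O(\log n)$ always give essentially
self-adjoint processes, and bandwidth $O(\sqrt{n} \log n)$ suffices if
there is no gauge term. For such processes, localisation at the times
$S_n$ converges, by Proposition~\ref{prp:local}. In neither case may
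$\log n$ be replaced by $(\log n)^{1 + \delta}$ for any $\delta > 0$.
\end{example}

\appendix

\section{Gaussian and quantum stochastic formulae}\label{sec:app}

\begin{proposition}\label{prp:tilt}
Let $\mathsf{J}$ be a positive trace-class operator on
$L^2(\R_+;\R)$, with orthonormal eigenvectors $h_j$ and eigenvalues
$\lambda_j$, and let $J := \sum_j \lambda_j W(h_j)^2$ be the associated
quadratic functional. Under the probability measure
$\bP^J := e^{-J} \bP / \expn[ e^{-J} ]$, the Wiener integrals of real
functions are jointly Gaussian and centred, with
\[
\Var W(h) = \ip{h}{( I + 2\mathsf{J} )^{-1} h} \le \| h \|^2.
\]
\end{proposition}
\begin{proof}
Complete $(h_j)$ to an orthonormal basis. Under $\bP^J$ the variables
$W(h_j)$ are independent, centred and Gaussian, with variances
$( 1 + 2\lambda_j )^{-1}$.
\end{proof}

\begin{proposition}[{\cite{CaM45}}]\label{prp:cm}
Let $q$ be continuous and non-negative on $[0,1]$, and suppose that
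$u'' = qu$, $u(1) = 1$ and $u'(1) = 0$. Then
\[
\expn\Bigl[ \exp\Bigl( -\frac12 \int_0^1 q(s) W_s^2 \std s \Bigr)
\Bigr] = u(0)^{-1/2}.
\]
\end{proposition}

\begin{proposition}\label{prp:exp}
If $0 < s \le t \le 1$, $\omega \in \R$ and $D \in B(\fock_{s)})$ then,
on $\evecs$,
\begin{align*}
D \otimes ( e^{\ri\omega\Lambda_{s,t}} - I ) & =
( e^{\ri\omega} - 1 ) \int_s^t D \otimes e^{\ri\omega\Lambda_{s,r}}
\std\Lambda_r \\
\text{and} \qquad
D \otimes ( e^{\ri\omega W_{s,t}} - I ) & =
\ri\omega \int_s^t D \otimes e^{\ri\omega W_{s,r}} \std W_r -
\frac{\omega^2}{2} \int_s^t D \otimes e^{\ri\omega W_{s,r}} \std r.
\end{align*}
\end{proposition}
\begin{proof}
These are the equations for Weyl processes \cite{HuP84,Par92}. They
follow from (\ref{eqn:form}) on differentiating matrix elements between
exponential vectors with respect to $t$; the operator $D$ contributes
the same constant factor to both sides.
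\end{proof}

\begin{proposition}[{\cite{HuP86}}]\label{prp:fermi}
The integral
$\sqrt{2} \int_{1/2}^1 (-1)^{\Lambda_{1/2,s}} \std W_s$ is the Fermion
field operator of a unit vector. In particular, it extends to
$I_{1/2)} \otimes \gamma$, where $\gamma$ is a self-adjoint unitary
operator on $\fock_{[1/2}$.
\end{proposition}

\end{document}
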